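\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniform restriction to convex hypersurfaces]{A growth estimate for difference sets and uniform Fourier restriction to convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the affine surface measure of an arbitrary convex hypersurface in $\R^d$, $d\ge4$, satisfies the affine invariant Fourier restriction inequality for $1\le p\le 4/3$, with a constant depending only on $d$. No smoothness, finite type or multiplicity hypothesis is made. This settles the uniform affine restriction problem for convex hypersurfaces in that range, endpoint included. The proof builds cones from the translates of the hypersurface, and establishes a version for measurable sets of what Guillen and Kitagawa call the sharp growth estimate.
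\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $S\subset\R^d$ be a convex hypersurface with Gauss curvature $\kappa$. Its affine surface measure is $d\Omega=\kappa^{1/(d+1)}d\mathcal H^{d-1}$. We study the inequality
\begin{equation}\label{eq:main}
\|\hat f\|_{L^q(\Omega)}\le C\|f\|_{L^p(\R^d)},\qquad q=\frac{d-1}{d+1}\,p'.
\end{equation}
For these exponents the best constant is unchanged when $S$ is replaced by an affine image. For the sphere, \eqref{eq:main} holds when $p\le 2(d+1)/(d+3)$ by the Stein--Tomas theorem. The \emph{uniform affine restriction problem} asks whether one constant serves for all convex hypersurfaces.

In the plane the answer is yes, by Sj\"olin \cite{Sj}; see Fraccaroli \cite{Fr} for curves without regularity. Carbery and Ziesler \cite{CZ} showed that in higher dimensions no universal theorem holds for hypersurfaces that merely have nonnegative curvature. They also showed that the Fourier decay estimate on which the usual proof rests can fail for convex ones. The convex problem has since been studied under extra hypotheses. Surfaces of revolution are treated in \cite{AS,CKZ,St}. Li \cite{Li} obtained almost sharp estimates for smooth surfaces in $\R^3$. Lee and Oh \cite{LO} reached the Stein--Tomas endpoint for convex analytic hypersurfaces of finite type in $\R^3$ and $\R^4$, with constants depending on the hypersurface.

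The closest result is due to Oberlin \cite{O3}. For the graph $\Gamma(x)=(x,u(x))$ of a $C^2$ function, in any dimension, he proved the weak type version of \eqref{eq:main} at $p=4/3$. His constant depends on the generic multiplicities of $\nabla u$ and of the map
\begin{equation}\label{eq:Psi}
\Psi(x_0,\dots,x_{d-1})=\big(\Gamma(x_1)-\Gamma(x_0),\dots,\Gamma(x_{d-1})-\Gamma(x_0)\big).
\end{equation}
Convexity does not bound the multiplicity of $\Psi$, even if $I\le D^2u\le 3I$ (Section \ref{sec:mult}). To our knowledge, for $d\ge4$ the inequality \eqref{eq:main} was not known on the class of all convex hypersurfaces for any $p>1$.

We prove it for $1\le p\le4/3$ in every dimension $d\ge4$. So for convex hypersurfaces the multiplicity hypothesis can be dropped from Oberlin's theorem, and its weak type endpoint becomes a strong one. We also characterize all the measures on $S$ that satisfy \eqref{eq:main} in this range.

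We do not reach the whole Stein--Tomas range: the exponents $4/3<p\le 2(d+1)/(d+3)$ are left open. The argument needs $d\ge4$, and we make no claim for $d=3$.

\subsection{Strategy: sections and difference sets}
Put $n=d-1$. If $\Sigma$ is a section of height $h$ of a convex function $u$ on $\R^n$, then
\begin{equation}\label{eq:classical}
h^n\ge c\,|\Sigma|\,|\partial u(\tfrac12\Sigma)|.
\end{equation}
This is one of the two pointwise estimates behind Caffarelli's regularity theory \cite{Ca}. Guillen and Kitagawa \cite{GK} call it the sharp growth estimate, and show that it survives when affine functions are replaced by a nonlinear family $G(\cdot,\bar x,z)$. Their method is to build cones out of members of the family and to measure the subdifferentials of these cones in cotangent coordinates. It uses no modulus of continuity for $D^2u$, and it is this feature that a uniform restriction theorem requires.

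We use similar cones, written in their notation and built from the translates of $u$. No theorem of \cite{GK} is invoked, since an arbitrary convex function does not satisfy its structural conditions. What we prove is an analogue of \eqref{eq:classical} in which the slab $\Sigma\times[0,h]$ is replaced by any measurable set $E$ containing a proportion $\Theta$ of the differences $\Gamma(x')-\Gamma(x)$. As in \cite{O3}, Plancherel's theorem turns such a bound into an $L^4$ extension estimate.

The Jacobian of $\Psi$ is a multiple of the volume of the simplex $\Delta$ spanned by the gradients $\nabla u(x_i)$; this computation is Oberlin's \cite{O1}. The points of one fibre of $\Psi$ are vertices of a single cone made of translates of $u$. The corresponding simplices lie in subdifferentials of that cone, so they are disjoint. Hence $\Psi$ has multiplicity at most one if each preimage is counted with weight $\phi(\Delta)$, where $\phi$ is any probability measure.

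It remains to find one $\phi$ that charges most simplices with vertices in any set of measure $\Theta$. This is a relative of the selection lemma and of weak $\varepsilon$-nets \cite{Ba,ABFK}. An $L^4$ estimate tolerates a loss $\Theta^{j}$ only if $j<n-1$, and the bounds for weak nets that we know of \cite{Ru} are too large for this. We get below $n-1$ by combining Radon's partition with the volume of the simplices. The normalization used there is modelled on Wolff's two-ends reduction \cite{Wo}.

\subsection{Notation}
Throughout, $n=d-1\ge3$. Lebesgue measure is written $|\cdot|$, and $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$. For Lorentz spaces we use
\[
\|F\|_{L^{q,2}(\Omega)}^2=\int_0^\infty t\,\Omega\{|F|>t\}^{2/q}\,dt .
\]

\begin{center}
\begin{tabular}{lll}
Notation & Name & Location\\ \hline
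$\Omega$, $w$ & affine surface measure and its density & Section \ref{sec:results}\\
$q_0$, $r$ & $4n/(n+2)$ and its dual $4n/(3n-2)$ & Section \ref{sec:results}\\
$G$, $K_h$ & generating function, $G$-cone & Definition \ref{def:cone}\\
$\mu^{(j)}$, $\phi_\mu$ & face measures & Definition \ref{def:face}
\end{tabular}
\end{center}

\section{Statement of main results}\label{sec:results}

A \emph{convex hypersurface} is the boundary $S$ of a closed convex subset of $\R^d$ with nonempty interior. It may be unbounded. By Aleksandrov's theorem its Gauss curvature exists almost everywhere, and this defines $\Omega$. On a piece of $S$ which is the graph $\Gamma(x)=(x,u(x))$ of a convex function,
\[
d\Omega=w\,dx,\qquad w=(\det D^2u)^{1/(n+2)}.
\]
We identify measures on a graph with measures on its domain. Set $q_0=4n/(n+2)$ and $r=q_0'=4n/(3n-2)$. Note that $1<r<2<q_0$.

\begin{thm}\label{thm:restriction}
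Let $d\ge4$. There is a constant $C$ depending only on $d$ such that \eqref{eq:main} holds for every convex hypersurface $S\subset\R^d$, every $1\le p\le4/3$ and every Schwartz function $f$. At the endpoint one has the stronger bound
\begin{equation}\label{eq:lorentz}
\|\hat f\|_{L^{q_0,2}(\Omega)}\le C\|f\|_{L^{4/3}(\R^d)}.
\end{equation}
\end{thm}

The second result shows that $\Omega$ cannot be enlarged, and that Knapp's example is the only obstruction.

\begin{thm}\label{thm:knapp}
Let $d\ge4$, $1<p\le4/3$ and $q=\frac{d-1}{d+1}p'$. For a Borel measure $\nu$ on a convex hypersurface the following are equivalent, and the best constants $C_1,C_2,C_3$ are comparable up to factors depending only on $d$ and $p$.
\begin{enumerate}
\item $\int|\hat f|^q\,d\nu\le C_1\|f\|_p^q$ for all Schwartz functions $f$.
\item $\nu(R)\le C_2|R|^{(d-1)/(d+1)}$ for all parallelepipeds $R\subset\R^d$.
\item $\nu\le C_3\,\Omega$.
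\end{enumerate}
\end{thm}

Both rest on the following growth estimate. We call $u$ \emph{regular} if it is smooth on an open convex set $U\subset\R^n$ and $D^2u>0$ there. No bound on any derivative is assumed. A Borel set $A\subset U$ is \emph{level} if $0<|A|<\infty$ and $W\le w<2W$ on $A$ for some $W>0$.

\begin{thm}\label{thm:growth}
There are $\gamma\in(2n-1,2n)$ and $\eta_0>0$, depending only on $n$, with the following property. Let $u$ be regular, let $A,A'$ be level sets in the above sense, and let $E\subset\R^{n+1}$ be Borel. Put
\[
\Theta=\frac{|\{(x,x')\in A\times A':\Gamma(x')-\Gamma(x)\in E\}|}{|A|\,|A'|}.
\]
Then
\[
|E|^n\ge c\,\Theta^\gamma\,|A|\,|A'|^n\,|\nabla u(A')|\,
\max\Big\{1,\frac{|\nabla u(A)|}{|\nabla u(A')|}\Big\}^{\eta_0}.
\]
\end{thm}

To compare with \eqref{eq:classical}, suppose $u\ge0$ and $A=A'\subset\Sigma=\{u\le h\}$. Taking $E=(\Sigma-\Sigma)\times[-h,h]$ gives $h^n\ge c\,(|A|/|\Sigma|)^n|A|\,|\nabla u(A)|$. The point of Theorem \ref{thm:growth} is that $E$ is arbitrary and that $\gamma$ is strictly less than $2n$.

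\subsection{Overview of the rest of the paper}
Section \ref{sec:examples} contains examples. Section \ref{sec:cones} introduces the cones and proves an Aleksandrov-type estimate for them. The measure $\phi$ is constructed in Section \ref{sec:selection}. Theorems \ref{thm:growth}, \ref{thm:restriction} and \ref{thm:knapp} are then proved in Sections \ref{sec:growth}, \ref{sec:restriction} and \ref{sec:knapp}.

\section{Examples}\label{sec:examples}

\subsection{Pinched Hessians with large multiplicity}\label{sec:mult}
Let $\chi\in C_c^\infty((\frac32,\frac52))$ equal $1$ near $2$. On $U=(-3,3)^n$ put
\[
u(y)=|y|^2+\delta\,\chi(y_1)\sin(Ny_2),
\]
with $\delta=\delta(N)>0$ so small that $I\le D^2u\le3I$. Consider the system
\[
u(y+e_1)-u(y)=1,\quad u(y+2e_1)-u(y)=4,\quad u(y+e_i)-u(y)=1\quad(3\le i\le n).
\]
Each point $y=(0,l\pi/N,0,\dots,0)\in U$ with $l\in\mathbb Z$ is a nondegenerate solution. So $\Psi$ has multiplicity at least $N$ on an open set. Thus \cite{O3} gives no uniform bound even in this class, while Theorem \ref{thm:restriction} does.

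\subsection{The Monge--Amp\`ere equation}
Let $u$ be convex on an open convex set $U\subset\R^n$, with $\det D^2u\ge\lambda>0$ in the sense of Aleksandrov. The inequality then holds pointwise almost everywhere, and Theorem \ref{thm:restriction} gives
\[
\Big(\int_U|\hat f(x,u(x))|^{q_0}dx\Big)^{1/q_0}\le C\lambda^{-1/(4n)}\|f\|_{4/3}.
\]
Such a function need not be $C^1$ or strictly convex.

\subsection{Sumsets}
Let $A,B\subset S$ be compact. By the dual of \eqref{eq:main} at $p=4/3$ and Plancherel's theorem, the measure $(\one_A\Omega)*(\one_B\Omega)$ has a density with $L^2$ norm at most $C(\Omega(A)\Omega(B))^{1/r}$. It has mass $\Omega(A)\Omega(B)$ and lives on $A+B$. By Cauchy--Schwarz,
\[
|A+B|\ge c\,\big(\Omega(A)\Omega(B)\big)^{\frac{d+1}{2(d-1)}}.
\]
When $A=B$ is the boundary of a convex body, this is the affine isoperimetric inequality with a non-sharp constant.

\section{Cones of translates and an Aleksandrov-type estimate}\label{sec:cones}

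In this section $u$ is regular. Then $\nabla u$ is a diffeomorphism of $U$ onto its image.

\begin{DEF}\label{def:cone}
The \emph{generating function} is $G(x,\bar x,z)=u(x+\bar x)-z$. Let $h=(h_1,\dots,h_n)$ with $h_i=(\bar x_i,z_i)\in\R^n\times\R$, and put $h_0=0$. The \emph{$G$-cone} of $h$ is the function
\[
K_h(x)=\max_{0\le i\le n}G(x,\bar x_i,z_i),\qquad x\in\bigcap_{i=0}^n(U-\bar x_i).
\]
A \emph{vertex} of $K_h$ is a point where all $n+1$ functions agree. At a vertex $x$ we put
\[
\Delta_h(x)=\conv\{\nabla u(x+\bar x_i):0\le i\le n\}.
\]
\end{DEF}

The points $\nabla u(x+\bar x_i)=D_xG(x,\bar x_i,z_i)$ are the cotangent coordinates of \cite{GK}. The vertices of $K_h$ correspond to the fibre $\Psi^{-1}(h)$ through $x\mapsto(x,x+\bar x_1,\dots,x+\bar x_n)$.

\begin{lem}\label{lem:disjoint}
If $x\ne y$ are vertices of $K_h$, then $\Delta_h(x)\cap\Delta_h(y)=\emptyset$.
\end{lem}

\begin{proof}
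The function $K_h$ is a maximum of finitely many strictly convex functions on a convex set, so it is strictly convex. Its subdifferentials at distinct points are therefore disjoint. At a vertex $x$ all $n+1$ functions are active, so $\Delta_h(x)\subset\partial K_h(x)$.
\end{proof}

\begin{prop}\label{prop:aleks}
Let $\phi$ be a Borel probability measure on $\R^n$ and let $E\subset\R^{n+1}$ be Borel. Write $\Delta=\conv\{\nabla u(x_0),\dots,\nabla u(x_n)\}$. Then
\[
n!\int_{U^{n+1}}|\Delta|\,\phi(\Delta)\prod_{i=1}^n\one_E\big(\Gamma(x_i)-\Gamma(x_0)\big)\,dx_0\cdots dx_n\le|E|^n.
\]
\end{prop}

\begin{proof}
Use the variables $x_0$ and $\bar x_i=x_i-x_0$. The map $\Psi$ keeps the $\bar x_i$ and sends $x_0$ to $(u(x_0+\bar x_i)-u(x_0))_{i=1}^n$. Its Jacobian has absolute value
\[
\big|\det\big(\nabla u(x_i)-\nabla u(x_0)\big)_{i=1}^n\big|=n!\,|\Delta|.
\]
By the area formula, the left side is at most $\int_{E^n}\sum_x\phi(\Delta_h(x))\,dh$, where $x$ runs over the vertices of $K_h$. The sum is at most $1$ by Lemma \ref{lem:disjoint}.
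\end{proof}

\section{A selection estimate for simplices}\label{sec:selection}

The function $u$ plays no role in this section.

\begin{DEF}\label{def:face}
Let $\mu$ be a probability measure on $\R^n$. We write $\mu^{(j)}$ for the law of $\sum_{i=1}^j\lambda_ip_i$, where $p_1,\dots,p_j$ have law $\mu$, the vector $\lambda$ is uniform on the standard simplex, and all are independent. Thus $\mu^{(1)}=\mu$. Put
\[
\phi_\mu=\frac1{n-1}\sum_{j=1}^{n-1}\mu^{(j)}.
\]
For $v\in\R^n$ and a Borel set $V\subset\R^n$, put
\[
Q(v,V)=\int_{V^n}|\Delta|\,\phi_\mu(\Delta)\,d\mu(v_1)\cdots d\mu(v_n),\qquad\Delta=\conv\{v,v_1,\dots,v_n\}.
\]
\end{DEF}

\begin{prop}\label{prop:selection}
There are $\gamma\in(2n-1,2n)$ and $\eta,k_1>0$, depending only on $n$, with the following property. Suppose $\mu$ has a density bounded by $1/m$. Then for all $v$ and $V$,
\begin{equation}\label{eq:sel1}
Q(v,V)\ge c\,m\,\mu(V)^\gamma.
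\end{equation}
Moreover, for each $M\ge1$ there is an open set $Z_M$ with $|Z_M|\le CM^{k_1}m$ such that, for all $V$,
\begin{equation}\label{eq:sel2}
Q(v,V)\ge c\,m\,\mu(V)^\gamma M^\eta\qquad\text{whenever }v\notin Z_M.
\end{equation}
\end{prop}

\subsection{Normalized measures}
Let $B$ be the unit ball and let $\beta\in(0,1)$. In this subsection $\pi$ is a probability measure on $B$ such that
\begin{equation}\label{eq:slab}
\pi\{\dist(\cdot,H)\le t\}\le C_0t^\beta\quad\text{for all hyperplanes $H$ and all }t>0,
\end{equation}
with $C_0$ depending only on $n$. Constants may depend on $\beta$, which will later be fixed in terms of $n$. The exponent
\[
k=3n^2
\]
does not depend on $\beta$.

Fix $t_0\in(0,1]$ so small that $C_0t_0^\beta$ is less than a small dimensional constant. Let $a,b\in\R^n$ satisfy $|b-a|\ge t_0$, and put $\rho=1+|a|$. We estimate
\[
P_j(a,b)=\int|\Delta|\,\pi^{(j)}(\Delta)\,d\pi(y_1)\cdots d\pi(y_{n-1}),\qquad\Delta=\conv\{a,b,y_1,\dots,y_{n-1}\}.
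\]
Replacing $b$ by the point of $[a,b]$ at distance $t_0$ from $a$ shrinks $\Delta$ and multiplies its volume by $t_0/|b-a|$. So in the proofs of Lemmas \ref{lem:face} and \ref{lem:point} we may and do assume that $|b-a|=t_0$. All points that occur then lie in $\rho B$.

We begin with a classical balanced form of Radon's theorem. This is where $n\ge3$ is needed.

\begin{lem}\label{lem:radon}
Let $\xi_1,\dots,\xi_{n+2}\in\R^n$, and suppose any $n$ of them are linearly independent. Then there are disjoint index sets $I,J$ with $|I|+|J|=n+1$ and $2\le|I|,|J|\le n-1$, and numbers $\lambda_i>0$, such that $\sum_I\lambda_i\xi_i=\sum_J\lambda_i\xi_i$.
\end{lem}

\begin{proof}
The linear relations among the $\xi_i$ form a plane. A nonzero relation has at most one zero coefficient. Start from a relation with no zero coefficient and travel along a half circle to its negative. The number of positive coefficients moves in steps of $\pm1$ from some $l_0$ to $n+2-l_0$.

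Since $n\ge3$, these two values cannot both lie in $\{0,1,2\}$, and they cannot both lie in $\{n,n+1,n+2\}$. So some step joins $l$ and $l+1$ with $2\le l\le n-1$. At that step the relation has $l$ positive and $n+1-l$ negative coefficients.
\end{proof}

\begin{lem}\label{lem:face}
For some $2\le j\le n-1$ we have $P_j(a,b)\ge c\,\rho^{-k}|b-a|$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_{2n}$ be independent with law $\pi$. By \eqref{eq:slab} and the choice of $t_0$, the following holds with probability at least $1/2$: each $p_i$ is at distance at least $t_0$ from the affine hull of any $n$ or fewer of the other points $a,b,p_1,\dots,p_{2n}$. Consider such a sample.

Any $n+1$ of the points $a,b,p_1,\dots,p_{2n}$ span a simplex with volume between $c$ and $C\rho^n$. Hence every point of $\rho B$ has barycentric coordinates bounded by $C\rho^n$ with respect to every such simplex.

Apply Lemma \ref{lem:radon} to $\xi_i=p_i-a$, $1\le i\le n+2$. After swapping $I$ and $J$ if necessary and rescaling, we have $\sum_J\lambda_i\le\sum_I\lambda_i=1$. With $\lambda_0=1-\sum_J\lambda_i\ge0$ and $p_0=a$, this gives a point
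\[
z=\sum_{i\in I}\lambda_ip_i=\sum_{i\in J\cup\{0\}}\lambda_ip_i .
\]
This is an affine relation among $n+2$ points. By Cramer's rule, the sizes of its coefficients are proportional to the volumes of the complementary simplices. So all of them, including $\lambda_0$, are at least $c\rho^{-n}$.

Let $T=\conv\{p_i:i\in I\}$. Choose a set $J'\supset J$ of $n-1$ indices in $\{1,\dots,2n\}\setminus I$, and let $\Delta=\conv(\{a,b\}\cup\{p_i:i\in J'\})$. We claim that $\Delta$ contains a fraction at least $c\rho^{-k}$ of $T$.

Let $o$ be the barycentre of $\Delta$, and fix $i_0\in I$. The $n+1$ points $p_i$ with $i\in(I\setminus\{i_0\})\cup J\cup\{0\}$ form an affine basis. Expanding $o$ in it gives $o-z=f+g$, where
\[
f=\sum_{i\in J\cup\{0\}}s_i(p_i-z),\qquad g=\sum_{i\in I\setminus\{i_0\}}s_i(p_i-z),\qquad|s_i|\le C\rho^n.
\]
For $0<\delta<1/2$ consider the point
\[
z'=z+\delta g=(1-\delta)z+\delta o-\delta f.
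\]
By the first expression, $z'$ lies in the affine hull of $T$, with barycentric coordinates at least $c\rho^{-n}-C\delta\rho^n$. The second expression gives its barycentric coordinates in $\Delta$. They are at least $c\rho^{-n}-C\delta\rho^n$ at the vertices $p_i$, $i\in J\cup\{0\}$, and they equal $\delta/(n+1)$ at the other vertices.

Take $\delta$ to be a small multiple of $\rho^{-2n}$. Then all the coordinates of $z'$, in both simplices, are at least $c\rho^{-2n}$. The vertices of $T$ have coordinates bounded by $C\rho^n$ in $\Delta$. So every point whose coordinates in $T$ are within a small multiple of $\rho^{-3n}$ of those of $z'$ lies in $T\cap\Delta$. Since $\dim T\le n$, the claim follows.

The number of possible pairs $(I,J')$ is bounded in terms of $n$. So for one fixed pair, with probability at least $c$, we have $|\Delta|\ge c$ and the claim holds. The sets $I$ and $J'$ are disjoint, so $T$ and $\Delta$ are independent. The lemma follows with $j=|I|$.
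\end{proof}

The next lemma uses a face with a single vertex, at the price of a density bound.

\begin{lem}\label{lem:point}
If $\pi$ has a density bounded by $\sigma$, then $P_1(a,b)\ge c\,(\rho\sigma)^{-k}|b-a|$.
\end{lem}

\begin{proof}
Note that $\sigma\ge1/|B|$. With probability at least $1/2$, each of $y_2,\dots,y_{n-1}$ is at distance at least $t_0$ from the affine hull of $a$, $b$ and its predecessors. Fix such points. Let $F=\conv\{a,b,y_2,\dots,y_{n-1}\}$, let $H$ be its affine hull, and let $o$ be its barycentre. Then $F$ contains the ball in $H$ with centre $o$ and radius $c\rho^{-n}$.

By \eqref{eq:slab}, on one side of $H$ the set $D$ of points of $B$ at distance at least $t_0$ from $H$ has $\pi(D)\ge1/4$. Let $e$ be the unit normal to $H$ on that side. Write each $y\in D$ as
\[
y=o+t(y)\big(e+\omega(y)\big),\qquad\omega(y)\perp e.
\]
Then $t_0\le t(y)\le2\rho$ and $|\omega(y)|\le C\rho$. Lebesgue measure is $t^{n-1}\,dt\,d\omega$.

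Let $\zeta'=c_1\sigma^{-1}\rho^{-2n}$ and $\zeta=c_2\rho^{-n-2}\zeta'$, with $c_1,c_2$ small. Cover the range of $\omega$ by at most $C(\rho/\zeta)^{n-1}$ disjoint cubes of side $\zeta$. Let $y,y'$ be independent with law $\pi$.

By Cauchy--Schwarz, the probability that $y,y'\in D$ and that $\omega(y),\omega(y')$ share a cube is at least $c(\zeta/\rho)^{n-1}$. The probability that this happens and also $|t(y)-t(y')|\le\zeta'$ is at most $C\sigma(\rho\zeta)^{n-1}\zeta'$. This is less than half of the previous bound if $c_1$ is small. By symmetry, with probability at least $c(\zeta/\rho)^{n-1}$ we have
\[
y,y'\in D,\qquad|\omega(y)-\omega(y')|\le\sqrt n\,\zeta,\qquad t(y')\le t(y)-\zeta'.
\]

In this event the ray from $y$ through $y'$ passes $y'$ and then meets $H$ at the point
\[
o+\frac{t(y)t(y')}{t(y)-t(y')}\big(\omega(y')-\omega(y)\big).
\]
This point is within $C\rho^2\zeta/\zeta'$ of $o$, so it lies in $F$ if $c_2$ is small. Hence $y'\in\conv(F\cup\{y\})$, and this simplex has volume at least $c$. Taking $y_1=y$ we get
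\[
P_1(a,b)\ge c(\zeta/\rho)^{n-1}\ge c(\rho\sigma)^{-k}.\qedhere
\]
\end{proof}

\subsection{The exceptional sets}
Return to the measure $\mu$ of Proposition \ref{prop:selection}. Let $Z_M$ be the union of all open ellipsoids $B'$ with
\[
\mu(B')\ge1/M\quad\text{and}\quad|B'|\le Mm.
\]

\begin{lem}\label{lem:Z}
We have $|Z_M|\le CM^{k_1}m$, with $k_1=2n^2+n+2$.
\end{lem}

\begin{proof}
Let $B'$ be one of these ellipsoids. The normalized restriction of $\mu$ to $B'$ has density at most $M/m\le M^2/|B'|$. So in coordinates in which $B'$ is the unit ball, it gives mass at most $CM^2t$ to any slab of width $t$.

Hence, with probability at least $1/2$, a sample of $n+1$ independent points of this law spans a simplex $T$ with $|T|\ge cM^{-2n}|B'|$. In that case $B'\subset T^*$, where $T^*$ is the dilate of $T$ about its barycentre by the factor $CM^{2n}$. Also $|T|\le Mm$.

Now let $T$ be spanned by $n+1$ independent points of law $\mu$. We have shown that for every $v\in Z_M$,
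\[
\mathbb P\big(|T|\le Mm,\ v\in T^*\big)\ge\tfrac12M^{-n-1}.
\]
Integrating in $v$ gives $\frac12M^{-n-1}|Z_M|\le CM^{2n^2}Mm$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:selection}}
Fix
\[
\varepsilon=\frac{n-2}{2k},\qquad\beta=\frac{1}{n(2n+1)(2k+2)}.
\]
Let $\theta=\mu(V)$, which we may assume is positive, and let $\nu=\mu|_V$.

\emph{Step 1. Normalization.} The quantity $\nu(B')/|B'|^\beta$ is bounded as $B'$ ranges over all ellipsoids, because $\nu(B')\le\min\{\theta,|B'|/m\}$. Choose an ellipsoid $B$ where it is at least half of its supremum. An affine change of variables multiplies $Q$ and $m$ by the same factor and respects the definitions of $\phi_\mu$ and $Z_M$. So we may assume $B$ is the unit ball. Put
\[
\tau=\nu(B),\qquad\pi=\tau^{-1}\nu|_B,\qquad\sigma=\frac1{m\tau}.
\]
Then $\pi$ has density at most $\sigma$, and $\nu(B')\le2\tau(|B'|/|B|)^\beta$ for every ellipsoid $B'$.

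This has two consequences. First, \eqref{eq:slab} holds, since the part of $B$ within distance $t$ of a hyperplane lies in an ellipsoid of volume $Ct$. Second,
\begin{equation}\label{eq:far}
\nu(\R^n\setminus RB)\ge\theta/2,\qquad R:=\Big(\frac{\theta}{4\tau}\Big)^{1/(n\beta)}.
\end{equation}

\emph{Step 2. Two prescribed vertices.} Let
\[
P(a,b)=\int|\Delta|\,\phi_\mu(\Delta)\,d\nu(y_1)\cdots d\nu(y_{n-1}),\qquad\Delta=\conv\{a,b,y_1,\dots,y_{n-1}\}.
\]
Then $P$ is symmetric and $Q(v,V)=\int P(v,y)\,d\nu(y)$. Since $\mu\ge\nu\ge\tau\pi$, we have $\mu^{(j)}\ge\tau^j\pi^{(j)}$. If $|b-a|\ge t_0$ and $\rho=1+|a|$, Lemmas \ref{lem:face} and \ref{lem:point} therefore give
\[
P(a,b)\ge c\rho^{-k}|b-a|\,\tau^{2n-2},\qquad P(a,b)\ge c\rho^{-k}\sigma^{-k}|b-a|\,\tau^{n}.
\]
Take their geometric mean, with weight $1/(2k)$ on the second:
\begin{equation}\label{eq:P}
P(a,b)\ge c\,(1+|a|)^{-k}|b-a|\,\sigma^{-1/2}\tau^{2n-2-\varepsilon}.
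\end{equation}

\emph{Step 3. Two choices for the second vertex.} Put $\rho_0=1+|v|$ and
\[
X=\sigma^{-1/2}\tau^{2n-1-\varepsilon}=m\,\sigma^{1/2}\tau^{2n-\varepsilon}.
\]
By \eqref{eq:slab}, the points $y\in B$ with $|y-v|\ge t_0$ have $\nu$-measure at least $\tau/2$. They all satisfy $|y-v|\ge c\rho_0$. Applying \eqref{eq:P} with $a=y$ and $b=v$ gives
\begin{equation}\label{eq:Q1}
Q(v,V)\ge c\rho_0X.
\end{equation}
We also have
\begin{equation}\label{eq:Q2}
Q(v,V)\ge c\rho_0^{-k}RX.
\end{equation}
If $R<2\rho_0$, this follows from \eqref{eq:Q1}. If $R\ge2\rho_0$, then every $y\notin RB$ satisfies $|y-v|\ge R/2\ge t_0$. We apply \eqref{eq:P} with $a=v$ and $b=y$, and use \eqref{eq:far} and $\theta\ge\tau$.

Take the geometric mean of \eqref{eq:Q1} and \eqref{eq:Q2}, with weight $1/(2k+2)$ on the second. By the choice of $\beta$, this gives $Q(v,V)\ge c\rho_0^{1/2}(\theta/\tau)^{2n+1}X$. Hence
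\begin{equation}\label{eq:Q3}
Q(v,V)\ge c\,m\,\theta^{2n-\varepsilon}L^{1/2},\qquad L:=\sigma\rho_0\,\frac\theta\tau .
\end{equation}
Each of $\sigma$, $\rho_0$ and $\theta/\tau$ is at least $c$. So \eqref{eq:sel1} holds with $\gamma=2n-\varepsilon/2$.

\emph{Step 4. The gain off $Z_M$.} The open ball $B'$ of radius $\rho_0$ about the origin contains $v$. It satisfies
\[
\mu(B')\ge\tau\ge c\,\theta/L,\qquad|B'|=C\rho_0^n\,\sigma\tau m\le CL^nm.
\]
If $v\notin Z_M$, then $B'$ is not one of the ellipsoids that define $Z_M$. So $M\le C(L/\theta)^n$, that is, $L\ge c\,\theta M^{1/n}$. Since $L\ge c$, we get
\[
L^{1/2}\ge cL^{\varepsilon/2}\ge c\,\theta^{\varepsilon/2}M^{\varepsilon/(2n)}.
\]
With \eqref{eq:Q3}, this proves \eqref{eq:sel2} with $\eta=\varepsilon/(2n)$. Lemma \ref{lem:Z} bounds $|Z_M|$. \qed

\section{The growth estimate}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
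We may assume $|E|<\infty$. Put $m=|\nabla u(A)|$ and $m'=|\nabla u(A')|$. Let $\mu$ be the image under $\nabla u$ of normalized Lebesgue measure on $A'$. Since $A'$ is level, $\mu$ has density at most $2^{n+2}/m'$. For $x\in A$ let
\[
V_x=\{\nabla u(x'):x'\in A',\ \Gamma(x')-\Gamma(x)\in E\},\qquad\theta(x)=\mu(V_x).
\]
Write $\langle\cdot\rangle$ for the Lebesgue average over $A$, so that $\Theta=\langle\theta\rangle$.

Apply Proposition \ref{prop:aleks} with $\phi=\phi_\mu$, keeping only $x_0\in A$ and $x_1,\dots,x_n\in A'$. This gives
\[
|A|\,|A'|^n\,\big\langle Q(\nabla u(x),V_x)\big\rangle\le|E|^n.
\]
Let $Y=|E|^n/(|A|\,|A'|^nm')$. For $M\ge1$ let $A_M=\{x\in A:\nabla u(x)\in Z_M\}$. Proposition \ref{prop:selection} yields
\begin{equation}\label{eq:two}
\langle\theta^\gamma\rangle\le CY,\qquad\langle\theta^\gamma\one_{A\setminus A_M}\rangle\le CM^{-\eta}Y.
\end{equation}
The first bound gives $\Theta^\gamma\le CY$. This is the theorem when $m\le m'$.

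Suppose $m>m'$, and take $M=(m/m')^{1/(2k_1)}$. Since $A$ is level,
\[
\frac{|A_M|}{|A|}\le C\frac{|Z_M|}{m}\le C\Big(\frac{m'}{m}\Big)^{1/2}.
\]
Apply H\"older's inequality on $A_M$ and on $A\setminus A_M$, and use \eqref{eq:two}:
\[
\Theta\le CY^{1/\gamma}\Big[\Big(\frac{m'}m\Big)^{(1-1/\gamma)/2}+M^{-\eta/\gamma}\Big].
\]
So $\Theta^\gamma\le CY(m'/m)^{\eta_0}$ for some $\eta_0>0$ depending only on $n$.
\end{proof}

\section{The restriction estimate}\label{sec:restriction}

\subsection{Regular functions}
Let $u$ be regular. For Borel sets $A,A'\subset U$, let $\varrho_{A,A'}$ be the image of $(\one_A\Omega)\otimes(\one_{A'}\Omega)$ under the map $(x,x')\mapsto\Gamma(x')-\Gamma(x)$.

\begin{lem}\label{lem:bilinear}
Let $A,A'$ be level, with $W\le w<2W$ on $A$ and $W'\le w<2W'$ on $A'$. Put $a=\Omega(A)$ and $a'=\Omega(A')$. Then $\varrho_{A,A'}$ has a density, and
\[
\|\varrho_{A,A'}\|_2\le C(aa')^{1/r}\exp\Big(-c\Big|\log\frac a{a'}\Big|-c\Big|\log\frac W{W'}\Big|\Big).
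\]
\end{lem}

\begin{proof}
Write $\alpha=\log(a/a')$ and $\omega=\log(W/W')$. Put
\[
s_1=\tfrac n2\alpha+\omega,\qquad s_2=\alpha+(n+1)\omega,\qquad\ell_0=(aa')^{(n+2)/(2n)}.
\]
Up to dimensional factors, $|A|=a/W$ and $|\nabla u(A)|=aW^{n+1}$, and likewise for $A'$. So $|A|\,|A'|^n|\nabla u(A')|$ is comparable to $\ell_0^ne^{-s_1}$, and $|\nabla u(A)|/|\nabla u(A')|$ is comparable to $e^{s_2}$.

Apply Theorem \ref{thm:growth} to $(A,A',E)$ and to $(A',A,-E)$. These have the same $\Theta$, and we obtain
\[
\Theta^\gamma\le C\Big(\frac{|E|}{\ell_0}\Big)^ne^{s_1-\eta_0(s_2)_+},\qquad
\Theta^\gamma\le C\Big(\frac{|E|}{\ell_0}\Big)^ne^{-s_1-\eta_0(-s_2)_+}.
\]
The smaller of the two exponential factors is at most $e^{-|s_1|}$. It is also at most their geometric mean, which is $e^{-\eta_0|s_2|/2}$. The linear forms $s_1,s_2$ in $(\alpha,\omega)$ are independent. Hence
\[
\Theta^\gamma\le C(|E|/\ell)^n,\qquad\ell:=\ell_0\,e^{c(|\alpha|+|\omega|)}.
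\]

Since $\varrho_{A,A'}(E)\le4aa'\Theta$ and $\Theta\le1$, we have
\[
\varrho_{A,A'}(E)\le Caa'\min\{1,(|E|/\ell)^{n/\gamma}\}
\]
for every Borel set $E$. So $\varrho_{A,A'}$ has a density, whose decreasing rearrangement satisfies
\[
\varrho^*(t)\le Caa'\,t^{-1}\min\{1,(t/\ell)^{n/\gamma}\}.
\]
Because $\gamma<2n$, the right side is square integrable near $t=0$. We get $\|\varrho_{A,A'}\|_2\le Caa'\ell^{-1/2}$. Finally, $1-\frac{n+2}{4n}=\frac1r$.
\end{proof}

\begin{prop}\label{prop:regular}
The estimate \eqref{eq:lorentz} holds for the graph of every regular function.
\end{prop}

\begin{proof}
By duality it suffices to prove $\|\widehat{g\Omega}\|_4\le C\|g\|_{L^{r,2}(\Omega)}$ for bounded Borel $g$ with compact support in $U$. For $i,j\in\mathbb Z$ put
\[
A_{ij}=\{2^i\le|g|<2^{i+1},\ 2^j\le w<2^{j+1}\},\qquad a_{ij}=\Omega(A_{ij}),\qquad b_{ij}=2^ia_{ij}^{1/r},
\]
and discard the null sets among the $A_{ij}$.

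The function $|\widehat{g\Omega}|^2$ is the Fourier transform of a measure whose variation is at most $4\sum2^{i+i'}\varrho_{A_{ij},A_{i'j'}}$. Group the indices according to the size of $a_{ij}$, by setting
\[
B_{jl}=\sum_{i:\ 2^l\le a_{ij}<2^{l+1}}b_{ij}.
\]
Plancherel's theorem and Lemma \ref{lem:bilinear} give
\[
\|\widehat{g\Omega}\|_4^2\le C\sum_{j,l,j',l'}B_{jl}B_{j'l'}\,e^{-c|j-j'|-c|l-l'|}\le C\sum_{j,l}B_{jl}^2.
\]
The sum defining $B_{jl}$ is dominated by a geometric series in $i$, so it is at most four times its largest term. Since $r<2$, we conclude that
\[
\sum_{j,l}B_{jl}^2\le16\sum_{i,j}b_{ij}^2\le16\sum_i4^i\Big(\sum_ja_{ij}\Big)^{2/r}\le C\|g\|_{L^{r,2}(\Omega)}^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:restriction}}
First let $u$ be any convex function on an open convex set $U$. Let $u_l$ be its mollification at scale $1/l$, plus $|x|^2/l$. This function is regular on the convex set $\{x\in U:\dist(x,\partial U)>1/l\}$.

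We have $u_l\to u$ locally uniformly. Also $D^2u_l\to D^2u$ almost everywhere, because the pointwise Hessian of $u$ is the density of the absolutely continuous part of its distributional Hessian \cite[Section 6.4]{EG}. Let $\Gamma_l$ and $\Omega_l$ correspond to $u_l$. For a Schwartz function $f$ and $t>0$, Fatou's lemma gives
\[
\Omega\{|\hat f\circ\Gamma|>t\}\le\liminf_{l\to\infty}\Omega_l\{|\hat f\circ\Gamma_l|>t\}.
\]
A second application of Fatou's lemma, in $t$, extends Proposition \ref{prop:regular} to $u$.

Now let $S$ be any convex hypersurface. Almost every point of $S$ has a unique normal. If the $i$th coordinate of this normal is nonzero, the line through the point in direction $e_i$ enters the interior of the convex set. The point then lies on the upper or lower graph over the projection of that interior along $e_i$. So, up to a null set, $S$ is covered by $2d$ rotated or reflected graphs of convex functions on open convex sets. This proves \eqref{eq:lorentz}.

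Since $q_0>2$, we have $L^{q_0,2}\subset L^{q_0}$, which gives \eqref{eq:main} at $p=4/3$. Riesz--Thorin interpolation with the bound $\|\hat f\|_\infty\le\|f\|_1$ gives the remaining exponents. \qed

\section{Knapp's condition}\label{sec:knapp}

Theorem \ref{thm:restriction} shows that (3) implies (1) in Theorem \ref{thm:knapp}. The other two implications follow familiar lines; compare \cite{IL,O2} for smooth hypersurfaces. We include them because neither $S$ nor $\nu$ is assumed to have any regularity.

\begin{proof}[Proof of Theorem \ref{thm:knapp}]
Assume (1). Fix a Schwartz function $\psi$ with $|\hat\psi|\ge1$ on the unit cube. Let $\Lambda$ be an affine map sending $R$ onto the unit cube, and define $f$ by $\hat f=\hat\psi\circ\Lambda$. Then $\|f\|_p=|R|^{1/p'}\|\psi\|_p$, and (2) follows.

Assume (2). We may normalize so that $C_2=1$. Near any of its points, $S$ is the graph of a convex function $u$ in suitable orthonormal coordinates. Suppose an ellipsoid $D$ lies in the domain of $u$, and $0\le u-\ell\le h$ on $D$ for an affine function $\ell$. The graph over $D$ then lies in a parallelepiped of volume $C|D|h$, so
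\begin{equation}\label{eq:cap}
\nu(D)\le C(|D|h)^{n/(n+2)}.
\end{equation}

We first show that $\nu$ is absolutely continuous. Let $\lambda$ be the distributional Laplacian of $u$, which is a Radon measure, and let $\ell$ support $u$ at $x$. Let $\bar u(s)$ be the mean of $u-\ell$ on the sphere of radius $s$ about $x$. It is convex and vanishes at $s=0$. Since $u-\ell$ is nonnegative and subharmonic, for small $s$ we have
\[
\sup_{B_s(x)}(u-\ell)\le C\bar u(2s)\le Cs\,\bar u'(2s)\le Cs^{2-n}\lambda(B_{3s}(x)).
\]
By \eqref{eq:cap} and Young's inequality, for every $\delta>0$,
\[
\nu(B_s(x))\le C\big(s^2\lambda(B_{3s}(x))\big)^{n/(n+2)}\le\delta\,\lambda(B_{3s}(x))+C_\delta s^n.
\]
Divide by $s^n$, integrate against a nonnegative test function, and let $s\to0$. This gives $\nu\le C\delta\lambda+C_\delta'\,dx$. So the singular part of $\nu$ is at most $C\delta\lambda$ for every $\delta>0$, and it vanishes.

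Finally, let $x$ be a Lebesgue point of the density of $\nu$ at which $u$ has a second order expansion. Let $\ell$ be the tangent affine function and $H$ the Hessian at $x$. For $\delta>0$ put
\[
D_s=\{y:(H+\delta I)(y-x)\cdot(y-x)\le s^2\}.
\]
For small $s$ we have $0\le u-\ell\le s^2$ on $D_s$. By \eqref{eq:cap},
\[
\frac{\nu(D_s)}{|D_s|}\le C\Big(\frac{s^n}{|D_s|}\Big)^{2/(n+2)}\le C\det(H+\delta I)^{1/(n+2)}.
\]
Letting $s\to0$ and then $\delta\to0$ shows that the density of $\nu$ is at most $Cw$ almost everywhere. This is (3).
\end{proof}

\end{document}
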